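\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\PSL}{PSL(2,\R)}

\begin{document}

\title{Fool's crowns as samples of the Schwarzian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov introduced an action with a coupling constant $\kappa$ on moduli spaces of hyperbolic surfaces with $n$ bordered cusps, and argued that the resulting volume integrals become the Schwarzian functional integral as $n\to\infty$. We show that the relation is exact before any limit is taken. For every $n$, every $\kappa>0$ and every topology, his measure is the image of the Schwarzian measure under evaluation at $n$ random times with an explicit law. The volumes are therefore averages of partition functions of Jackiw--Teitelboim gravity. We then find the continuum limit for arbitrary couplings $\kappa=\kappa_n$, for the disc, the crown and surfaces of any genus. It is Gaussian for $\kappa\gg n$, Schwarzian for $\kappa$ proportional to $n$, and made of Brownian trees for $\kappa\ll n$. In particular, at Chekhov's value $\kappa=1$, the random ideal $n$-gon rescaled by $\pi\sqrt n$ converges to the continuum random tree.
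\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Moduli spaces of hyperbolic surfaces with bordered cusps generally have infinite Weil--Petersson volume, so Mirzakhani's theory \cite{Mir1,Mir2} extends to them only after a weight is chosen. Chekhov \cite{Ch} proposed a weight $e^{-S}$, where $S$ is a decoration-independent action proportional to a coupling constant $\kappa$. His main theorem \cite[Theorem~2.4]{Ch} concerns a boundary component with $n$ cusps, called a fool's crown. It expresses the volume at $\kappa=1$ as a convergent integral over a simplex. Assuming that the cusps follow a smooth profile, he expanded the integrand in $1/n$ and found the Schwarzian action, which governs the boundary in Jackiw--Teitelboim (JT) gravity \cite{SW,SSS}.

More is now known on both sides of this correspondence. Huang and Telpukhovskiy evaluated all the volumes at $\kappa=1$ \cite{HT} and extended the construction to a larger class of surfaces \cite{HT2}. Goncharov and Sun \cite{GS2} identified the volumes, for general weights, with Mellin transforms of their exponential volumes \cite{GS1}, and wrote these as Barnes integrals. The Schwarzian measure was constructed rigorously by Bauerschmidt, Losev and Wildemann \cite{BLW}, studied further by Losev \cite{L1,L2,L3}, and extended to other surfaces in \cite{GS2}. According to \cite{GS2}, a forthcoming paper of Budd and Chekhov proves that the measure on ideal polygons is a discretization of the Schwarzian measure of the disc. Here we prove an identity between the discrete and continuous measures at finite $n$, and use it to determine all regimes of the continuum limit.

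\subsection{Crowns and polygons}\label{ss:crowns}

For real $c$, put
$$
\sn x=\frac{2}{\sqrt c}\sin\frac{\sqrt c\,x}{2},\qquad \ct x=\frac{\sn' x}{\sn x}.
$$
Thus $\sn x$ equals $2\sinh(x/2)$, $x$ and $2\sin(x/2)$ for $c=-1,0,1$ respectively. Consider increasing sequences $(\Delta_i)_{i\in\mathbb Z}$ with $\Delta_{i+n}=\Delta_i+L$, and let $\delta_i=\Delta_i-\Delta_{i-1}$. We treat two cases together.
\begin{itemize}
\item The \emph{crown} of circumference $P$ has $(c,L)=(-1,P)$, $n\ge1$ and $\Delta_0=0$. In the upper half-plane, the hole perimeter lifts to the imaginary axis and the cusps lift to $F_i=e^{\Delta_i}$.
\item The \emph{disc}, or ideal polygon, has $(c,L)=(1,2\pi)$ and $n\ge3$. Its cusps are $F_i=2\tan(\Delta_i/2)$, taken modulo $\PSL$.
\end{itemize}
Decorate $F_i$ by the horocycle of Euclidean diameter $\rho_i\,dF_i/d\Delta_i$, where $\rho_{i+n}=\rho_i>0$. The $\lambda$-lengths, and the lengths of the horocycle segments inside the surface, are
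\begin{equation}\label{lambda}
\lambda_{i,j}=\frac{|\sn(\Delta_j-\Delta_i)|}{\sqrt{\rho_i\rho_j}},\qquad s_i=\rho_i(\ct\delta_i+\ct\delta_{i+1}).
\end{equation}
The same formulas with $c=0$ express these quantities through the $F_i$ and the Euclidean diameters. The distance between two horoballs is $2\log^+\lambda_{i,j}$, where $\log^+=\max(\log,0)$. Chekhov's action is
\begin{equation}\label{action}
S=\kappa\sum_{i=1}^n\log(\lambda_{i-1,i}\,s_i)=\kappa\sum_{i=1}^n\log\frac{\sn(\delta_i+\delta_{i+1})}{\sn\delta_i},
\end{equation}
and his volume forms for the crown and the disc are, respectively,
\begin{equation}\label{Omega}
d\Omega=\sn P\,\frac{d\delta_1\cdots d\delta_{n-1}}{\sn\delta_1\cdots\sn\delta_n},\qquad
d\Omega=\prod_{i=1}^n\frac{d\Delta_i}{\sn\delta_i}\Big/\text{Haar}.
\end{equation}
Here we identify $\PSL$ with the space of cyclically ordered triples, and take the last product with $n=3$ as its Haar measure. In both cases $d\Omega$ is Lebesgue measure in the shear coordinates of an ideal triangulation \cite[Sec.~3]{HT}. For the crown one may take the coordinates $\log\frac{F_{i+1}-F_i}{F_i-F_{i-1}}$, $1\le i<n$.

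We write $V^{\rm crown}_{n,P}$ and $V^{\rm disc}_n$ for $\int e^{-S}d\Omega$. This is the normalization of \cite{HT}. The integral in \cite[Theorem~2.4]{Ch} equals $2^{1-n}e^{-P/2}V^{\rm crown}_{n,P}$ at $\kappa=1$.

\subsection{The Schwarzian measure}\label{ss:Schw}

Let $\beta$ be a standard Brownian bridge on $[0,1]$. For $T>0$ put
\begin{equation}\label{phi}
\varphi(x)=\frac{\int_0^xe^{\sqrt T\beta}}{\int_0^1e^{\sqrt T\beta}},\qquad f(t)=L\,\varphi(t/T),\qquad u=cL^2,
\end{equation}
and extend $f$ by $f(t+T)=f(t)+L$. Let $\mathcal S^c_{T,L}$ be the distribution of $f$ under the measure
$$
\frac1{\sqrt{2\pi T}}\exp\Bigl(\frac u{2T}\int_0^1\varphi'^2\Bigr)\,\PP(d\beta).
$$
This is the meaning given in \cite{BLW} to $\exp\bigl(\int_0^T(S[f,t]+\frac c2f'^2)dt\bigr)\prod_t df/f'$, where $S[f,t]$ is the Schwarzian derivative. Our $T$ is called $\sigma^2$ there.

The counterpart of the crown is the \emph{trumpet measure} $\M_T=\frac{\sn P}{P}\mathcal S^{-1}_{T,P}$. For the disc, compose $f$ with a uniform random rotation, and let $\widetilde{\mathcal S}_T$ be the measure so obtained from $\mathcal S^1_{T,2\pi}$. We use two theorems of \cite{BLW}: the measure $\widetilde{\mathcal S}_T$ is invariant under post-composition with $\PSL$, and its quotient $\M_T$ by Haar measure has mass ${\rm const}\cdot T^{-3/2}e^{2\pi^2/T}$. Being the quotient means that
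\begin{equation}\label{gauge}
\int\Psi\,d\M_T=\int\Psi\cdot\chi\bigl(f(t),f(t'),f(t'')\bigr)\,d\widetilde{\mathcal S}_T
\end{equation}
for invariant $\Psi\ge0$, any three cyclically ordered times, and any probability density $\chi$ with respect to Haar measure. When a representative is needed, we take the one with $\varphi(j/3)=j/3$.

Let $N_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. As we check in Sec.~\ref{s:sampling}, with our normalizations the mass of $\M_T$ is
\begin{equation}\label{Z}
Z(T)=N_T(P)\quad\text{(trumpet)},\qquad Z(T)=\sqrt{2/\pi}\;T^{-3/2}e^{2\pi^2/T}\quad\text{(disc)}.
\end{equation}

\subsection{Main results and plan of the paper}

The central result is Theorem~\ref{th:sampling} in Sec.~\ref{s:sampling}. Take $n$ independent time intervals whose common law satisfies
$$
\E\, e^{-\tau p^2/2}=|\Gamma(\kappa/2+ip)|^2/\Gamma(\kappa/2)^2.
$$
Join them into a circle of length $T$, weight $f$ by $\M_T$, and put cusps at the values of $f$ at the $n$ junctions. The resulting measure is $e^{-S}d\Omega$, up to an explicit constant. The volumes are thus averages of $Z(T)$ (Corollary~\ref{cor:volumes}).

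In Sec.~\ref{s:limit} we let $n\to\infty$ with no restriction on $\kappa=\kappa_n$. Theorem~\ref{th:limit} gives three regimes. If $\kappa/n\to\infty$, the configuration is regular up to Gaussian fluctuations. If $4n/\kappa\to T_0\in(0,\infty)$, the limit is the Schwarzian measure $\M_{T_0}$. If $\kappa/n\to0$, the limit is a Brownian tree. The value $\kappa=1$ falls in the last regime, so typical crowns at this value do not follow a smooth profile.

In Sec.~\ref{s:genus} we extend both theorems to surfaces of arbitrary genus. Sec.~\ref{s:concl} lists some questions that remain open. Appendix~\ref{App} contains the estimates on the random times.

\section{Sampling the Schwarzian field}\label{s:sampling}

\subsection{Fixed times}

We use the Hartman--Watson function $\Theta(z,t)\ge0$, which is $\frac14\theta(z,t/4)$ in the notation of \cite{MY}. It satisfies
\begin{gather}
\int_0^\infty e^{-\nu^2t/8}\,\Theta(z,t)\,dt=I_\nu(z),\qquad \nu\ge0,\label{HW1}\\
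\Theta(z,t)=\frac{e^{2\pi^2/t}}{2\sqrt{2\pi^3t}}\int_{y=0}^\infty e^{-y^2/2t}\sin\frac{2\pi y}t\;d\bigl(-e^{-z\cosh(y/2)}\bigr).\label{HW2}
\end{gather}
Let $\xi$ be a Brownian motion, and put $\rho=2e^{\xi(0)}$, $\rho'=2e^{\xi(t)}$ and $\delta=\int_0^te^\xi$. For $c\le0$, the distribution of $(\delta,\rho')$ under Wiener measure weighted by $\exp(\frac c2\int_0^te^{2\xi})$ is
\begin{equation}\label{kernel}
2\,\Theta\Bigl(\frac{2\sqrt{\rho\rho'}}{\sn\delta},t\Bigr)\,e^{-(\rho+\rho')\ct\delta}\,\frac{d\delta}{\sn\delta}\,\frac{d\rho'}{\rho'}.
\end{equation}
This is due to Yor \cite{Yor} for $c=0$, and to Alili, Matsumoto and Shiraishi \cite{AMS} for $c<0$. We need only $c=0$ and $c=-1$. The second case follows from the first by Girsanov's theorem: under the density $\exp\frac12(\delta+\rho-\rho'-\int_0^te^{2\xi})$, the process $W=\xi+\int e^\xi$ is a Brownian motion, with $\int_0^te^W=e^\delta-1$ and $2e^{W(t)}=\rho'e^\delta$. By continuity in $\rho'$, formula \eqref{kernel} also describes Brownian bridges.

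Fix times $0=t_0<t_1<\dots<t_n=T$ and let $\tau_i=t_i-t_{i-1}$. The \emph{sample} of $f$ at these times is the decorated crown or polygon with
$$
\Delta_i=f(t_i),\qquad \rho_i=2f'(t_i).
$$
For the disc, this construction commutes with $\PSL$ by the chain rule.

\begin{lemma}\label{lm:fixed}
For both the trumpet and the disc, the distribution of the sample under $\M_T$ is
\begin{equation}\label{fdd}
d\Omega\;\prod_{i=1}^n2\,\Theta\Bigl(\frac2{\lambda_{i-1,i}},\tau_i\Bigr)\,e^{-s_i}\,\frac{ds_i}{s_i}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that the distribution of $(\delta_i,\rho_i)_{i=1}^n$ under $\mathcal S^c_{T,L}$ is
\begin{equation}\label{fdd0}
L\,\frac{d\delta_1\cdots d\delta_{n-1}}{\sn\delta_1\cdots\sn\delta_n}\prod_{i=1}^n2\,\Theta\Bigl(\frac2{\lambda_{i-1,i}},\tau_i\Bigr)\,e^{-s_i}\,\frac{d\rho_i}{\rho_i}.
\end{equation}

Let $c=-1$. Give the loop $\xi(t)=x+\sqrt T\beta(t/T)$ the measure $(2\pi T)^{-1/2}dx\,\PP(d\beta)$, weighted by $\exp(\frac c2\int_0^Te^{2\xi})$. Put $f(t)=\int_0^te^\xi$ and $L=f(T)$. At fixed $\beta$ we have $dx=dL/L$, so $f$ has distribution $\int\mathcal S^c_{T,L}\,dL/L$. By the Markov property, the distribution of $(\delta_i,\rho_i)$ is the cyclic product of $n$ kernels \eqref{kernel}, and their exponents add up to $-\sum s_i$. This gives \eqref{fdd0} for almost every $L$.

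Dividing $f$ by $L$ turns the assertion for $(c,L)$ into the assertion for $(cL^2,1)$. We may therefore take $L=1$, and we know \eqref{fdd0} for almost every $c<0$. Integrate both measures against a continuous function $\Psi\ge0$ with compact support in $\{\delta_i>0,\ \rho_i>0\}$. As a function of $c$, the integral against $\mathcal S^c_{T,1}$ is the Laplace transform of a finite positive measure on $[0,\infty)$. The integral against \eqref{fdd0} is holomorphic near $(-\infty,4\pi^2)$, because $\sn\delta_i$ stays away from zero on the support of $\Psi$, and $\Theta$ is holomorphic for $\operatorname{Re}z>0$ by \eqref{HW2}. If $n\ge2$, it is also holomorphic near $4\pi^2$. The two integrals therefore agree for all $c<0$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Ch.~II, Theorem~5b]{Wid}. Hence, for $n\ge2$, this abscissa exceeds $4\pi^2$, and the two integrals agree at $c=4\pi^2$ as well.

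At fixed $\Delta$ we have $d\rho_i/\rho_i=ds_i/s_i$. For the trumpet, multiplying \eqref{fdd0} by $\sn P/P$ gives \eqref{fdd}. For the disc, the uniform rotation replaces the factor $L$ by $d\Delta_0$, and we apply \eqref{gauge} at the times $t_0,t_1,t_2$.
\end{proof}

The $\lambda$-lengths of the sample are $\lambda_{i,j}=\lambda(t_i,t_j)$, where
$$
\lambda(t,t')=\frac{|\sn(f(t')-f(t))|}{2\sqrt{f'(t)f'(t')}}.
$$
For a continuous function $W$, let $\lambda_W$ denote the same expression with $c=0$ and $f'=e^W$:
$$
\lambda_W(t,t')=\tfrac12\,e^{-(W(t)+W(t'))/2}\Bigl|\int_t^{t'}e^W\Bigr|.
$$

\begin{lemma}\label{lm:Brown}
{\rm(a)} The trumpet measure has mass $N_T(P)$. Under $\M_T/N_T(P)$ we have $f=\log(F/F(0))$, where $F(t)=\int_{-\infty}^te^W$ and $W$ is a Brownian bridge from $0$ to $P$ on $[0,T]$, extended by $W(t+T)=W(t)+P$. In particular, $\lambda=\lambda_W$.

{\rm(b)} For the disc and $0<T'<T$, the distribution of $\lambda|_{[0,T']^2}$ under $\M_T$ is that of $\lambda_W$, where $W$ is a Brownian motion on $[0,T']$ weighted by
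$$
\Theta(z,T-T')/K_0(z),\qquad z=2/\lambda_W(0,T').
$$
\end{lemma}

\begin{proof}
In both parts let $F'=e^W$, put a horocycle of diameter $2F'(t_i)$ at $F(t_i)$, and let $D_i=F(t_i)-F(t_{i-1})$. We give $W(0)$ Lebesgue measure and remove it at the end. Shifting $W$ only dilates the picture, so removing $W(0)$ replaces $\prod d\log D_i$ by Lebesgue measure in the shears $\log(D_{i+1}/D_i)$.

(a) Give the bridge its natural mass $N_T(P)$. By \eqref{kernel} with $c=0$, the decorated crown has distribution \eqref{fdd}. This holds for every choice of times, so the two measures on $f$ coincide.

(b) Take $0=t_0<\dots<t_k=T'$ with $k\ge2$. The points $F(t_0),\dots,F(t_k),\infty$ span a $(k+2)$-gon. Cut off the triangle with vertices $F(t_0),F(t_k),\infty$. Let $h,h'$ be the horocycle segments in this triangle at its finite vertices, so that $hh'=z^2/4$. Let $s_i$ and $d\Omega$ refer to the remaining $(k+1)$-gon. The shear along the cut is $\pm\log h$ plus a function of the decorated $(k+1)$-gon. So \eqref{kernel} gives the distribution
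$$
d\Omega\;\prod_{i=1}^k2\,\Theta\Bigl(\frac2{\lambda_{i-1,i}},\tau_i\Bigr)\prod_{i=0}^ke^{-s_i}\frac{ds_i}{s_i}\cdot e^{-h-z^2/4h}\,\frac{dh}h.
$$
The integral over $h$ is $2K_0(z)$. Formula \eqref{fdd} for the same $k+1$ times has $2\Theta(z,T-T')$ in its place and is otherwise identical.
\end{proof}

\subsection{Random times}

Let $a=\kappa/2$, let $E_0,E_1,\dots$ be independent exponential variables of mean one, and put
\begin{equation}\label{tau}
\tau=\sum_{k\ge0}\frac{2E_k}{(a+k)^2},\qquad v=\E\tau=\sum_{k\ge0}\frac2{(a+k)^2},\qquad b=\frac{\Gamma(a)^2}{\Gamma(\kappa)}.
\end{equation}
Then
\begin{equation}\label{Phi}
\Phi(p):=\E\,e^{-\tau p^2/2}=\prod_{k\ge0}\Bigl(1+\frac{p^2}{(a+k)^2}\Bigr)^{-1}=\frac{|\Gamma(a+ip)|^2}{\Gamma(a)^2}.
\end{equation}
Averaging over $\tau$ turns the Hartman--Watson function into a power.

\begin{lemma}\label{lm:clock}
For all $\kappa,\lambda>0$ we have $\;b\,\E\bigl[2\,\Theta(2/\lambda,\tau)\bigr]=\lambda^{-\kappa}/\Gamma(\kappa)$.
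\end{lemma}

\begin{proof}
By the beta integral, the Fourier transform of $(2\cosh\frac y2)^{-\kappa}$ is $b\,\Phi(p)$. Hence $(2\cosh\frac y2)^{-\kappa}=b\,\E N_\tau(y)$. Put
$$
m(t)=\sum_{k\ge0}\binom{-\kappa}k(a+k)\,e^{-(a+k)^2t/2}.
$$
Since $\int_0^\infty re^{-r^2t/2}N_t(y)\,dt=e^{-r|y|}$, the binomial series gives $(2\cosh\frac y2)^{-\kappa}=\int_0^\infty N_t(y)m(t)\,dt$, with absolute convergence for $y\ne0$. Both representations are Laplace transforms in the variable $1/t$, so $b\,\PP(\tau\in dt)=m(t)\,dt$. By \eqref{HW1},
$$
b\,\E[2\,\Theta(z,\tau)]=\frac1{\Gamma(\kappa)}\sum_{k\ge0}(-1)^k\frac{(\kappa+2k)\Gamma(\kappa+k)}{k!}\,I_{\kappa+2k}(z).
$$
Termwise integration is justified by the bound $I_\nu(z)\le(z/2)^\nu e^{z^2/4}/\Gamma(\nu+1)$. The last sum is Neumann's expansion of $(z/2)^\kappa$ \cite[\S5.2]{Wat}.
\end{proof}

From now on $\tau_1,\dots,\tau_n$ are independent copies of $\tau$, and $t_i=\tau_1+\dots+\tau_i$, $T=t_n$.

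\begin{theorem}\label{th:sampling}
Let $\kappa>0$, and consider the crown with $n\ge1$ or the disc with $n\ge3$. For every Borel function $\Psi\ge0$ on the moduli space,
\begin{equation}\label{main}
\int\Psi\,e^{-S}d\Omega=b^n\;\E\int\Psi\bigl(f(t_1),\dots,f(t_n)\bigr)\,\M_T(df).
\end{equation}
Moreover, under the measure on the right, the horocycle lengths $s_1,\dots,s_n$ of the sample are independent ${\rm Gamma}(\kappa)$ variables, independent of the undecorated surface.
\end{theorem}

\begin{proof}
Average \eqref{fdd} over the $\tau_i$ and multiply by $b^n$. By Lemma~\ref{lm:clock} and \eqref{action}, the result is
\[
d\Omega\prod_{i=1}^n\frac{\lambda_{i-1,i}^{-\kappa}\,e^{-s_i}}{\Gamma(\kappa)}\frac{ds_i}{s_i}
=e^{-S}d\Omega\;\prod_{i=1}^n\frac{s_i^{\kappa-1}e^{-s_i}\,ds_i}{\Gamma(\kappa)}.\qedhere
\]
\end{proof}

\subsection{Volumes and examples}

\begin{corollary}\label{cor:volumes}
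For every $\kappa>0$, the volumes are finite and equal $b^n\,\E Z(T)$. Explicitly,
\begin{equation}\label{volumes}
V^{\rm crown}_{n,P}=\frac{b^n}{2\pi}\int_\R\cos(pP)\,\Phi(p)^n\,dp,\qquad
V^{\rm disc}_n=\frac{b^n}{2\pi^2}\int_\R p\sinh(2\pi p)\,\Phi(p)^n\,dp.
\end{equation}
\end{corollary}

\begin{proof}
The functions \eqref{Z} are given by the same expressions with $e^{-Tp^2/2}$ in place of $b^n\Phi^n$. Take $\Psi=1$ in \eqref{main}. The integrals converge because $\Phi(p)=O(|p|^{\kappa-1}e^{-\pi|p|})$ at infinity.

It remains to confirm the constant in \eqref{Z} for the disc, and one case suffices. For the triangle, $S=0$ and $V^{\rm disc}_3=1$. For $\kappa=1$ we have $b=\pi$ and $\Phi(p)=1/\cosh\pi p$, and integration by parts turns the second expression in \eqref{volumes} into
\begin{equation}\label{k1}
\frac{\pi^{n-3}}{n-2}\int_\R\frac{dp}{\cosh^{n-2}\pi p}.
\end{equation}
This equals $1$ for $n=3$, as required.
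\end{proof}

At $\kappa=1$, the variable $\tau$ is the exit time of Brownian motion from $(-\pi,\pi)$, and $v=\pi^2$. Formula \eqref{k1} gives $V^{\rm disc}_5=\pi^2/6$ and $V^{\rm disc}_6=\pi^2/3$, while \eqref{volumes} gives $V^{\rm crown}_{3,P}=(P^2+\pi^2)/(4\cosh\frac P2)$. These values agree with \cite{Ch,HT}.

\begin{remark}
Several ingredients above have been used before. The law of $\tau$ is the mixing law of the symmetric $z$-distributions \cite{BKS}. Formula \eqref{fdd} is a probabilistic form of the decomposition of JT correlators along geodesic polygons \cite{Yang,KS}; the corresponding moments were computed rigorously in \cite{L1}. Lemma~\ref{lm:Brown}(a) is a version of the change of variables in \cite{BLW}, and the horocycles of the sample are those of the Epstein construction \cite{VWW}. Recovering $e^{-S}$ by integration over horocycles is the Mellin transform of \cite{GS2}. The additional step here is Lemma~\ref{lm:clock}, which realizes the Mellin weight as a positive average over Schwarzian time.
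\end{remark}

\section{The measure in the continuum limit}\label{s:limit}

\subsection{The three regimes}

We normalize $e^{-S}d\Omega$ to a probability measure and let $n\to\infty$. Both $\kappa$ and $P$ may depend on $n$. The relevant scale is
$$
\sigma^2:=\E T=nv\asymp n(\kappa^{-1}+\kappa^{-2}),
$$
and $\sigma^2\sim4n/\kappa$ when $\kappa\to\infty$. We describe the surface by two random functions.

The first is the logarithmic spacing of the cusps,
$$
\eta_n(x)=\log(n\delta_i/L),\qquad \tfrac{i-1}n\le x<\tfrac in.
$$
For the disc we fix the gauge by $\Delta_i=2\pi i/n$ for $i=0,\lfloor n/3\rfloor,\lfloor2n/3\rfloor$. The second is the distance between horoballs,
$$
d_n(x,y)=2\log^+\lambda_{\lfloor nx\rfloor,\lfloor ny\rfloor},\qquad\text{for the decoration with all }s_i=\kappa.
$$
For the crown, this distance is measured in the universal cover.

For a continuous function $w$ and $x\le y$, put
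$$
d_w(x,y)=d_w(y,x)=2\max_{[x,y]}w-w(x)-w(y).
$$
If $\mathbf e$ is the standard Brownian excursion on $[0,1]$, then $d_{-\mathbf e}$ is the metric of the continuum random tree coded by $\mathbf e$ \cite{Ald}.

\begin{theorem}\label{th:limit}
The following limits hold in distribution, uniformly on compact sets unless stated otherwise. In {\rm(i)} and {\rm(ii)}, assume for the crown that $P$ has a limit in $[0,\infty)$, and let $u$ be the limit of $-P^2$. For the disc, $u=4\pi^2$.

{\rm(i)} If $\kappa/n\to\infty$, then $\eta_n/\sigma$ converges to the Gaussian field
$$
\eta(x)=\sum_{k\ge1,\ 4\pi^2k^2>u}\sqrt{\frac2{4\pi^2k^2-u}}\,\bigl(A_k\cos2\pi kx+A_k'\sin2\pi kx\bigr),
$$
where $A_k,A'_k$ are independent standard normal variables. For the disc, one adds to this sum the unique first harmonic that makes $\int_0^{1/3}\eta=\int_{1/3}^{2/3}\eta=0$.

{\rm(ii)} If $4n/\kappa\to T_0\in(0,\infty)$, then $\eta_n\to\log\varphi'$, where $\varphi$ has the Schwarzian law $\M_{T_0}/Z(T_0)$.

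{\rm(iii)} Let $\kappa/n\to0$. For the disc, $d_n/\sigma\to d_{-\mathbf e}$ on $[0,1]^2$. For the crown with $P/\sigma\to\bar P\in[0,\infty)$, we have $d_n/\sigma\to d_w$, where $w$ is a Brownian bridge from $0$ to $\bar P$ on $[0,1]$, extended by $w(x+1)=w(x)+\bar P$. If $P>0$ is fixed, then also $\Delta_{\lfloor nx\rfloor}\to P\,\mathbf 1_{x>x_*}$ in $L^1[0,1]$, with $x_*$ uniform on $[0,1]$.
\end{theorem}

Every sequence $\kappa_n$ has a subsequence of one of these three types. The last assertion means that, for fixed $\kappa$ and $P$, all but $o(n)$ cusps project to within $o(1)$ of a single point of the hole perimeter.

By Theorem~\ref{th:sampling}, the random surface can be generated in two steps. First draw the times from the tilted law
$$
d\widehat\PP=\frac{Z(T)}{\E Z(T)}\,d\PP.
$$
Then draw $f$ from $\M_T/Z(T)$ and take its sample. Lemma~\ref{lm:times} in the appendix shows that, in $\widehat\PP$-probability,
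\begin{equation}\label{times}
\frac T{\sigma^2}\to1,\qquad\max_i\Bigl|\frac{t_i}T-\frac in\Bigr|\to0,
\end{equation}
and that in cases (i) and (ii) also
\begin{equation}\label{times2}
\frac1\sigma\max_i\Bigl|\frac{n\tau_i}T-1\Bigr|\to0.
\end{equation}
It remains to understand how $\M_T/Z(T)$ depends on $T$.

\subsection{The Gaussian and Schwarzian regimes}

\begin{proof}[Proof of Theorem~\ref{th:limit}(i) and (ii)]
We write $\M_T/Z(T)$ as a density with respect to the bridge $\beta$ of \eqref{phi}. For the disc, use \eqref{gauge} at the times $0,T/3,2T/3$. Let $x_j=\varphi(\frac j3)-\varphi(\frac{j-1}3)$ and $\epsilon=\min(\sqrt T,1)$. Choose a continuous probability density $q$ supported in $[-\frac1{10},\frac1{10}]^2$, and take
$$
\chi=\frac1{\epsilon^2}\,q\Bigl(\frac{x_1-1/3}\epsilon,\frac{x_2-1/3}\epsilon\Bigr)\prod_{j=1}^3\frac{\sin\pi x_j}\pi .
$$
This is a rotation-invariant probability density for our Haar measure. Since $\int\varphi'^2=1+\int(\varphi'-1)^2$, formula \eqref{Z} shows that the required density is
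$$
R_{T,u}=Q\exp\Bigl(\frac u{2T}\int_0^1(\varphi'-1)^2\Bigr),\qquad
Q=\frac{\sn P}P\ \text{ (trumpet)},\quad Q=\frac{T\chi}2\ \text{ (disc)}.
$$

Let $\bar\beta=\beta-\int_0^1\beta$. For each $\beta$ we have $\log\varphi'=\sqrt T\bar\beta+O(T)$ as $T\to0$. So $R_{T,u}$ is continuous in its parameters up to $T=0$, where it equals $Q\exp(\frac u2\int\bar\beta^2)$. For the disc, the value of $Q$ at $T=0$ is
$$
\frac12\Bigl(\frac{\sqrt3}{2\pi}\Bigr)^3q\Bigl(\int_0^{1/3}\bar\beta,\int_{1/3}^{2/3}\bar\beta\Bigr).
$$

We check that no mass is lost at $T=0$. Expand
$$
\bar\beta(x)=\sum_{k\ge1}\frac{\sqrt2}{2\pi k}\bigl(A_k\cos2\pi kx+A'_k\sin2\pi kx\bigr).
$$
Each mode with $4\pi^2k^2>u$ contributes the factor $(1-u/4\pi^2k^2)^{-1}$ to $\E R_{0,u}$. For the trumpet, the product of these factors is $P/\sn P$. For the disc, the product over $k\ge2$ is $2$, and the first mode acquires the flat measure $dA_1dA_1'/2\pi$. The affine map from $(A_1,A_1')$ to the two arguments of $q$ has Jacobian $\frac1{2\pi}(\frac{\sqrt3}{2\pi})^3$. So $Q$ integrates to $\frac12$ over the first mode, whatever the other modes are. In both cases $\E R_{0,u}=1$. The same computation shows that, under $R_{0,u}$, the modes of $\bar\beta$ with $4\pi^2k^2>u$ are distributed as those of $\eta$. By Scheff\'e's lemma, $R_{T,u}$ is continuous in $L^1(\PP)$ for $T\ge0$.

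By the mean value theorem, $n\delta_i/L=(n\tau_i/T)\,\varphi'(x)$ for some $x\in[t_{i-1}/T,t_i/T]$. Together with \eqref{times} and \eqref{times2}, this gives $\eta_n=\log\varphi'+o(\sigma)$ uniformly, in probability. This proves (i) and (ii) for the crown.

For the disc, we must still apply the M\"obius map $\gamma$ that puts the three chosen cusps in place. This adds $\log\gamma'$, taken at intermediate points, to $\eta_n$. In case (ii), $\gamma$ converges to the map that enforces $\varphi(j/3)=j/3$. In case (i), we have $\eta_n=O(\sigma)$, so $\gamma={\rm id}+O(\sigma)$, and $\log\gamma'$ is a first harmonic of size $O(\sigma)$ up to an error $O(\sigma^2)$. In the limit, the gauge conditions become $\int_0^{1/3}\eta=\int_{1/3}^{2/3}\eta=0$, and they determine this harmonic.
\end{proof}

\subsection{The tree regime}

We first prove the corresponding statement for the Schwarzian measure itself.

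\begin{proposition}\label{pr:tree}
Let $T\to\infty$, and for the trumpet let $P/\sqrt T\to\bar P$. Under $\M_T/Z(T)$, the function $2T^{-1/2}\log^+\lambda(Tx,Ty)$ converges in distribution, uniformly on compact sets, to $d_w$ for the trumpet and to $d_{-\mathbf e}$ for the disc.
\end{proposition}

\begin{proof}
Suppose that $W(t)=\sqrt T\,w_T(t/T)$, where $w_T$ converges locally uniformly to a continuous function $w$. Then, locally uniformly,
\begin{equation}\label{Laplace}
2T^{-1/2}\log^+\lambda_W(Tx,Ty)\to d_w(x,y).
\end{equation}
For the upper bound, replace $e^W$ by its maximum. For the lower bound when $|y-x|\ge\varepsilon$, integrate only over an interval of length $\varepsilon T$ containing the maximum point. When $|y-x|<\varepsilon$, the right side is at most twice the modulus of continuity of $w$. With Lemma~\ref{lm:Brown}(a), this settles the trumpet.

For the disc, fix $r<1$. Apply Lemma~\ref{lm:Brown}(b) with $T'=rT$ and $W(t)=\sqrt TB(t/T)$, where $B$ is a standard Brownian motion. By Pitman's theorem \cite[Ch.~VI, \S3]{RY}, the process $Y(x)=2\max_{[0,x]}B-B(x)$ is a three-dimensional Bessel process.

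We have $d_B=d_{-Y}$. This is clear if the running maximum of $B$ is constant on $[x,y]$. Otherwise it follows from $\max_{[x,y]}B=\max_{[0,y]}B$ and $\min_{[x,y]}Y=\max_{[0,x]}B$.

Write $z=2e^{-\ell/2}$ and $t=(1-r)T$. By \eqref{Laplace}, $\ell/\sqrt T\to Y(r)>0$ almost surely, so $K_0(z)\sim\ell/2$. In \eqref{HW2}, the measure $d(-e^{-z\cosh(y/2)})$ has mass $e^{-z}\to1$ and concentrates at $y=\ell+O(1)$. The function $\sqrt Te^{-y^2/2t}\sin(2\pi y/t)$ is bounded uniformly in $y$ and $T$. Hence $\Theta(z,t)\sim\ell\,(2\pi t^3)^{-1/2}e^{-\ell^2/2t}$, and
$$
\frac{\Theta(z,t)}{K_0(z)Z(T)}\to(1-r)^{-3/2}\exp\Bigl(-\frac{Y(r)^2}{2(1-r)}\Bigr)\quad\text{almost surely}.
$$
The limit is the density, with respect to $Y|_{[0,r]}$, of the Bessel bridge from $0$ to $0$ of duration one. That bridge is $\mathbf e$ \cite[Ch.~XII, \S4]{RY}. Both sides have mean one, so the convergence also holds in $L^1$. With \eqref{Laplace}, this proves the claim on $[0,r]^2$.

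By the cyclic symmetry of \eqref{fdd}, the law of $\lambda$ is invariant under shifts of time. Finitely many diagonal shifts of $(0,\frac34)^2$ cover the torus, so our functions are tight in $C([0,1]^2)$. Every limit point agrees in law with $d_{-\mathbf e}$ on each $[0,r]^2$, and hence on $[0,1]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}(iii)]
For the decoration of the sample, the convergence of distances follows from Proposition~\ref{pr:tree} and \eqref{times}. Passing to the decoration $s_i=\kappa$ moves the $i$th horocycle by $|\log(s_i/\kappa)|$, where $s_i$ is a ${\rm Gamma}(\kappa)$ variable by Theorem~\ref{th:sampling}. With $\psi=\Gamma'/\Gamma$, the first, second and fourth cumulants of $\log(s_i/\kappa)$ satisfy
$$
|\psi(\kappa)-\log\kappa|\le1/\kappa\le\sqrt v,\qquad\psi'(\kappa)\le v,\qquad\psi'''(\kappa)\le6v^2.
$$
So its fourth moment is $O(v^2)$. The probability that $\max_i|\log(s_i/\kappa)|>\varepsilon\sigma$ is therefore $O(nv^2/\sigma^4)=O(1/n)$, and the change of decoration does not affect the limit.

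For fixed $P$, Lemma~\ref{lm:Brown}(a) gives
$$
\frac{e^{f(Tx)}-1}{e^P-1}=\frac{\int_0^xe^{\sqrt T\beta(y)+Py}\,dy}{\int_0^1e^{\sqrt T\beta(y)+Py}\,dy}.
$$
This tends to $0$ for $x<x_*$ and to $1$ for $x>x_*$, where $x_*$ is the maximum point of $\beta$. That point is almost surely unique and is uniformly distributed. Now apply \eqref{times}.
\end{proof}

\subsection{Comparison with existing results}

Case (ii) for the disc corresponds to the result of Budd and Chekhov announced in \cite{GS2}, and we claim no priority for it. We have not seen their work and cannot exclude further overlap.

For the Schwarzian measure of the disc, Losev proved a large deviation principle and concentration at the identity as $T\to0$ \cite{L2}. The proof of (i) adds the fluctuations. It rests on the agreement between $Z(T)$ and the one-loop determinant found in \cite{SW}. As $T\to\infty$, Losev \cite{L3} determined the local limit and showed that a typical field has at most three macroscopic jumps, whose number and positions depend on the gauge. Proposition~\ref{pr:tree} gives a global limit that is gauge-invariant.

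\section{Surfaces of arbitrary genus}\label{s:genus}

\subsection{The measure and the volumes}

Let $2g-2+s>0$, and let the $j$th of $s$ holes carry $n_j\ge1$ cusps, with $n=\sum n_j$. Cut the surface along the hole perimeters. This gives $s$ crowns, a surface $X$ with geodesic boundaries of lengths $P_j$, and a base point $\theta_j\in\R/P_j\mathbb Z$ on each boundary. As in \cite[Sec.~2.3]{Ch} and \cite{HT}, the measure is
\begin{equation}\label{glued}
d\mu_{\rm WP}(X)\prod_{j=1}^sdP_j\,d\theta_j\;e^{-S_j}d\Omega_j .
\end{equation}
Denote its mass by $V_{g,\mathbf n}$. Replacing each $e^{-S_j}d\Omega_j$ by the trumpet measure $\M_{T_j}$ gives a measure $\M_{g,\mathbf T}$ of the kind constructed in \cite{GS2}. Its mass is the JT partition function of \cite{SSS},
$$
Z_g(T_1,\dots,T_s)=\int_{\R_+^s}V^{\rm Mir}_{g,s}(P_1,\dots,P_s)\prod_jN_{T_j}(P_j)\,P_j\,dP_j .
$$
Here $V^{\rm Mir}_{g,s}$ is a polynomial in the $P_j^2$ with positive coefficients \cite{Mir1}.

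\begin{theorem}\label{th:genus}
The measure \eqref{glued} is $b^n$ times the average of the sample of $\M_{g,\mathbf T}$, taken with $n_j$ independent intervals \eqref{tau} of total length $T_j$ on the $j$th boundary. As $\min n_j\to\infty$, uniformly in $\kappa>0$,
$$
V_{g,\mathbf n}=b^n\,\E Z_g(T_1,\dots,T_s)=b^nZ_g(n_1v,\dots,n_sv)\Bigl(1+O\Bigl(\frac1{\min n_j}\Bigr)\Bigr).
$$
Moreover, the law of $(X,\theta)$ is within total variation distance $o(1)$ of its law under the normalized measure $\M_{g,v\mathbf n}$.
\end{theorem}

\begin{proof}
The exact statements follow by applying Theorem~\ref{th:sampling} to each crown. The function $Z_g$ is a positive combination of monomials $\prod T_j^{r_j}$ with $r_j>0$. By \eqref{tau}, $T_j/n_jv$ is a convex combination of copies of ${\rm Gamma}(n_j)/n_j$. By Jensen's inequality, its $r$th moment lies between $1$ and $\Gamma(n_j+r)/(\Gamma(n_j)n_j^r)=1+O(1/n_j)$. This gives the asymptotics.

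For the last claim, integrate $|\prod N_{T_j}(P_j)-\prod N_{n_jv}(P_j)|$ against one monomial of $V^{\rm Mir}_{g,s}\prod P_j$, and divide by the corresponding term of $Z_g(v\mathbf n)$. By scaling, the result is a fixed function of the ratios $T_j/n_jv$. This function is continuous, has polynomial growth, and vanishes at $(1,\dots,1)$. Its expectation therefore tends to zero.
\end{proof}

The sampling identity is proved one crown at a time. So it also holds when further holes of fixed length carry no cusps, and for the annulus with two crowns.

\subsection{The continuum limit}

Let $n_j/n\to\alpha_j>0$ and $\sigma^2=nv$. Given $(X,\theta)$, the crowns are independent, and each is governed by Theorem~\ref{th:limit}. To describe the tree regime we use the following facts.

The \emph{spine} of $X$ is the set of points with more than one shortest path to $\partial X$; these paths are called \emph{ribs}. Give each edge of the spine the length of either boundary segment facing it. This identifies the moduli space of the surfaces $X$ with that of metric ribbon graphs $\mathcal G$ with face perimeters $P_j$ \cite{Luo}. When all edge lengths are multiplied by a factor tending to infinity, the rescaled Weil--Petersson form converges pointwise on trivalent cells to Kontsevich's form \cite{Mon,Do}. The volume of the latter is the top-degree part of $V^{\rm Mir}_{g,s}$ \cite{Kon,Mir2}. Its volume element, multiplied by $\prod dP_j$, is Lebesgue measure in the edge lengths times a constant depending only on $(g,s)$ \cite{Kon}.

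We now define the limit space. Let $\mathcal G$ be the random trivalent metric ribbon graph of type $(g,s)$ whose density with respect to this Lebesgue measure is proportional to $\prod_j\bar P_je^{-\bar P_j^2/2\alpha_j}$, where $\bar P_j$ are its face perimeters. Choose a uniform base point on the boundary of each face. Given these data, let $w_j$ be independent Brownian bridges from $0$ to $\bar P_j$ on $[0,1]$, with variance $\alpha_j$ per unit time, extended as in Theorem~\ref{th:limit}. Put
$$
w_j^*(x)=\sup_{y\le x}w_j(y),\qquad h_j=w_j^*-w_j.
$$
Let $m_j(x)\in\mathcal G$ be the point reached by walking a distance $w_j^*(x)-w_j^*(0)$ along face $j$ from its base point. Define
\begin{equation}\label{D}
D_{jj'}(x,y)=\min\Bigl\{h_j(x)+h_{j'}(y)+d_{\mathcal G}\bigl(m_j(x),m_{j'}(y)\bigr),\ \min_{k\in\mathbb Z}d_{w_j}(x,y+k)\Bigr\},
\end{equation}
where the second entry is present only if $j=j'$. This is the metric of $\mathcal G$ with a Brownian forest grafted along each face.

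\begin{theorem}\label{th:genuslimit}
{\rm(i)} If $\kappa/n\to\infty$, the ratios $P_j/\sqrt{n_jv}$ converge to independent variables with density $xe^{-x^2/2}$ on $x>0$, and the crowns have independent Gaussian limits with $u=0$.

{\rm(ii)} If $4n/\kappa\to T_0\in(0,\infty)$, the normalized measure \eqref{glued} converges to the normalized measure $\M_{g,(\alpha_1T_0,\dots,\alpha_sT_0)}$. The convergence is in total variation for $(X,\theta)$, jointly with convergence of the crowns as in Theorem~\ref{th:limit}{\rm(ii)}.

{\rm(iii)} If $\kappa/n\to0$, decorate the cusps with $s_i=\kappa$. Then the distance in the surface between the horoballs at cusp $\lfloor n_jx\rfloor$ of crown $j$ and cusp $\lfloor n_{j'}y\rfloor$ of crown $j'$, divided by $\sigma$, converges in distribution to $D_{jj'}(x,y)$, uniformly in all arguments.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:genus}, we may assume that $(X,\theta)$ has density proportional to $\prod_je^{-P_j^2/2n_jv}$ with respect to $d\mu_{\rm WP}\prod dP_jd\theta_j$. Parts (i) and (ii) then follow from Theorem~\ref{th:limit} and $V^{\rm Mir}_{g,s}(0)>0$.

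In case (iii), the facts quoted above give convergence of both the density and the total mass for the spine rescaled by $1/\sigma$. By Scheff\'e's lemma, the rescaled spine with its base points converges in total variation to $\mathcal G$. We may therefore fix a trivalent $\mathcal G$ and suppose that $X$ has spine $\sigma\mathcal G$.

Let $\Pi\colon X\to\sigma\mathcal G$ collapse the ribs. We claim that
\begin{equation}\label{spine}
d_X(x,y)=d_{\sigma\mathcal G}(\Pi x,\Pi y)+O(1)\qquad\text{for }x,y\in\partial X .
\end{equation}
In Fermi coordinates along $\partial X$, the metric is $dr^2+\cosh^2r\,dx^2$, so $\Pi$ is $1$-Lipschitz. Conversely, if $r(x)$ is the length of the rib at $x$, then $\int_{\partial X}\sinh r(x)\,dx=2\pi(2g-2+s)$. So every unit boundary segment contains the foot of a rib of bounded length. We can thus follow a shortest path of $\sigma\mathcal G$ along $\partial X$, crossing the spine a bounded number of times, each time at a bounded cost. This proves \eqref{spine}.

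Now consider crown $j$. The signed distance from the $i$th horoball of the sample to the perimeter is $H_i=-\log f'(t_i)$, and its foot is at $\Delta_i=f(t_i)$. In Lemma~\ref{lm:Brown}(a) we have $F(t)=(1-e^{-P})^{-1}\int_{t-T}^te^W$ and $-\log f'=\log F-W$. The argument for \eqref{Laplace} then gives, uniformly and jointly with Theorem~\ref{th:limit}(iii),
$$
\Delta_{\lfloor n_jx\rfloor}/\sigma\to w_j^*(x)-w_j^*(0),\qquad H_{\lfloor n_jx\rfloor}/\sigma\to h_j(x)\ge0.
$$
As before, moving the horocycles by $o(\sigma)$ does not affect the limit. So we may assume that all $H_i>0$.

A point of the lifted perimeter at distance $x$ from the foot is at distance $H_i+\log\cosh x=H_i+|x|+O(1)$ from the horoball. Since $X$ is convex, the shortest path between two horoballs that meets $X$ has length $H+H'+d_X+O(1)$, where $d_X$ is the distance between their feet. By \eqref{spine}, this gives the first entry of \eqref{D}.

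The remaining paths stay in one crown, and their lengths are bounded below by $\min_k2\log^+\lambda_{i,i'+kn_j}$, which is attained in that crown. By \eqref{lambda}, two lifts more than one period apart are at distance $H+H'+|\Delta-\Delta'|+O(1)$, which does not improve on the first entry. So only boundedly many $k$ matter, and Theorem~\ref{th:limit}(iii) gives the second entry.
\end{proof}

\section{Concluding remarks}\label{s:concl}

\begin{itemize}
\item Chekhov asked whether his action is one-loop exact in some sense. Corollary~\ref{cor:volumes} gives one: each volume is an exact average of the one-loop exact functions \eqref{Z} over a single variable $T$.
\item In Theorem~\ref{th:sampling}, each interval may have its own coupling $\kappa_i$. The proof is unchanged and gives the weight $\prod\lambda_{i-1,i}^{-\kappa_i}e^{-s_i}$. So the Mellin-weighted measures of \cite{GS2} on crowns and polygons, with positive weights $\kappa_i/2$, are also samples of the Schwarzian field.
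\item Our results concern measures only. We do not know whether the symplectic forms of \cite[Sec.~4]{Ch} satisfy a similar identity at finite $n$.
\item The genus is fixed in Sec.~\ref{s:genus}. The limit in which it grows with $n$ remains open.
\end{itemize}

\appendix
\section{Estimates for the random times}\label{App}

Throughout, $n$ is large and constants do not depend on $\kappa$. From \eqref{tau} we have $v\ge2/a$, and $v\le4/a$ if $a\ge1$. From \eqref{Phi},
$$
\Phi(p)\le\frac1{1+vp^2/2},\qquad-\log\Phi(p)\ge\sum_{k\ge0}\frac{p^2}{(a+k+|p|)^2}\ge\frac{p^2}{a+|p|}.
$$
By the first bound, $\Phi^{n/2}\le C(1+\sigma^2p^2)^{-4}$. By the second, $\Phi^{n/2}\le\exp(-\frac n4\min(p^2/a,|p|))$, so that $e^{3\pi|p|}\Phi^{n/2}\le e^{9\pi^2a/n}$. Since $a/n\le\max(1,4/\sigma^2)$, we obtain
\begin{equation}\label{dom}
e^{3\pi|p|}\,\Phi(p)^n\le Ce^{C/\sigma^2}(1+\sigma^2p^2)^{-4}.
\end{equation}

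\begin{lemma}\label{lm:asym}
If $\sigma$ is bounded below and $P=O(\sigma)$, then the volumes of the crown and the disc equal $b^nZ(\sigma^2)(1+O(1/n))$.
\end{lemma}

\begin{proof}
Applying $x-x^2/2\le\log(1+x)\le x$ to \eqref{Phi} gives
$$
0\le\Phi^n-e^{-\sigma^2p^2/2}\le\Phi^n\,\frac{\sigma^4p^4}{8n}.
$$
Insert this in \eqref{volumes}, and use \eqref{dom} and $p\sinh2\pi p\le2\pi p^2e^{2\pi|p|}$. We find that $\E Z(T)-Z(\sigma^2)$ is $O(1/n\sigma)$ for the crown and $O(1/n\sigma^3)$ for the disc. In both cases this is $O(Z(\sigma^2)/n)$.
\end{proof}

\begin{lemma}\label{lm:times}
If $\sigma\to\infty$ and $P=O(\sigma)$, then \eqref{times} holds in $\widehat\PP$-probability. If $\sigma$ and $P$ are bounded, then both \eqref{times} and \eqref{times2} hold.
\end{lemma}

\begin{proof}
Write $\tau_i=v\sum_kc_kE_{k,i}$, where the $E_{k,i}$ are independent exponential variables and $c_k=2/(v(a+k)^2)$. Then $\sum c_k=1$ and $c_k\le1/a\le v/2$. Put $G_k=\sum_iE_{k,i}$ and $U_{k,i}=E_{k,i}/G_k$. The vectors $U_k$ are independent, uniform on the simplex, and independent of $G=(G_k)$. This remains true under $\widehat\PP$, because $T=v\sum c_kG_k$ depends only on $G$. We have
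\begin{equation}\label{Dir}
\frac{\tau_i}T=\sum_kr_kU_{k,i},\qquad r_k=\frac{vc_kG_k}T,\qquad\sum_kr_k=1 .
\end{equation}
Thus $(t_i/T)$ is a convex combination of uniform order statistics, and $\widehat\E\max_i|t_i/T-i/n|=O(n^{-1/2})$ in all cases.

Let $\sigma\to\infty$. Under $\PP$, the ratio $T/\sigma^2$ has mean $1$ and variance at most $1/n$. So $Z(T)/Z(\sigma^2)\to1$ in probability, and by Lemma~\ref{lm:asym} also in $L^1$. Hence $T/\sigma^2\to1$ under $\widehat\PP$ as well.

Now let $\sigma$ and $P$ be bounded. The ratio $T/\sigma^2$ is a convex combination of independent exponential variables with weights at most $1/na\le\sigma^2/2n^2$. For $0<\varepsilon\le1$, Chernoff's bound gives
\begin{equation}\label{Chernoff}
\PP\bigl(|T/\sigma^2-1|>\varepsilon\bigr)\le2e^{-\varepsilon^2n^2/2\sigma^2}.
\end{equation}
In particular, $\E Z(T)\ge e^{-C/\sigma^2}$. Also,
$$
Z(t)^2\le Ct^{-1/2}e^{9\pi^2/2t}=C'\int_\R e^{3\pi p-tp^2/2}\,dp,
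$$
so $\E Z(T)^2\le e^{C/\sigma^2}$ by \eqref{dom}. The Cauchy--Schwarz inequality and \eqref{Chernoff} now show that $T/\sigma^2\to1$ under $\widehat\PP$.

It remains to prove \eqref{times2}. The variables $nU_{k,i}-1$ are centered, independent in $k$, and have bounded fourth moments. So \eqref{Dir} gives
$$
\widehat\PP\Bigl(\max_i\Bigl|\frac{n\tau_i}T-1\Bigr|>\varepsilon\sigma\Bigm|G\Bigr)\le\frac{Cn\bigl(\sum r_k^2\bigr)^2}{\varepsilon^4\sigma^4}=\frac C{\varepsilon^4n}\Bigl(\frac{\sum r_k^2}v\Bigr)^2 .
$$
On the event $T\ge\sigma^2/2$ we have $\sum r_k^2\le4n^{-2}\sum c_k^2G_k^2$, and $\sum c_k^2\le v/2$. It therefore suffices to show that $\widehat\E[G_k^2;\,T\ge\sigma^2/2]\le Cn^2$ for all $k$.

Let $\bar Z(t)=Z(\max(t,\sigma^2/2))$. By \eqref{Chernoff}, $\E\bar Z(T)\le2\,\E Z(T)$. Moreover $(\log\bar Z)'\le\Lambda$, where $\Lambda=2P^2/\sigma^4$ for the crown and $\Lambda=0$ for the disc. Weighting by $G_k^2$ changes the law of $G_k$ from ${\rm Gamma}(n)$ to ${\rm Gamma}(n+2)$. So, with an independent ${\rm Gamma}(2)$ variable $G'$,
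$$
\E\bigl[G_k^2\bar Z(T)\bigr]=n(n+1)\,\E\bar Z(T+vc_kG')\le\frac{n(n+1)}{(1-vc_k\Lambda)^2}\,\E\bar Z(T).
$$
Since $vc_k\le2/a^2$ and $a\sigma^2\ge2n$, we have $vc_k\Lambda=O(n^{-2})$. This gives the required bound.
\end{proof}

\end{document}
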